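\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Good projective witnesses from one colouring}
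\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer, Friedman, Schrittesser and
T\"ornquist that, for $2\le M<N<\omega$, the constellation
$\mathfrak a_g=\mathfrak b=\mathfrak d=\aleph_M<\mathfrak c=\aleph_N$ is
consistent with a lightface $\Pi^1_2$ maximal cofinitary group of size
$\aleph_M$. Membership in the group is tested by comparing cycle lengths with
one constructible colouring of pairs of countable ordinals. No stationary sets
and no localization are needed, and the same proof works above
$\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of the group $S_\infty$ of permutations of $\omega$ is
\emph{cofinitary} if the identity is its only element with infinitely many
fixed points. It is a \emph{maximal cofinitary group}, or \emph{MCG}, if it is
maximal under inclusion among such groups. The least size of an MCG is denoted
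by $\mathfrak a_g$. Zhang~\cite{Zhang} showed how to force MCGs of prescribed
size, and Brendle, Spinas and Zhang~\cite{BSZ} proved in \textsf{ZFC} that
$\operatorname{non}(\mathcal M)\le\mathfrak a_g$. In particular
$\mathfrak b\le\mathfrak a_g$ (see \cite{Blass} for these cardinals).

\medskip

As to definability, $L$ contains an MCG with a co-analytic generating set
(Gao and Zhang~\cite{GZ}), a co-analytic MCG (Kastermans~\cite{Kastermans}),
and even a co-analytic MCG which survives Cohen forcing~\cite{FST}. Horowitz
and Shelah~\cite{HS} constructed a Borel MCG outright. An MCG of size strictly
between $\aleph_1$ and $\mathfrak c$ has to be more complicated: it is not a
union of $\aleph_1$ Borel sets, so it is not $\mathbf\Sigma^1_2$. Fischer,
Friedman, Schrittesser and T\"ornquist showed that it can be $\Pi^1_2$, which
makes it a \emph{good projective witness} in their terminology.

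\begin{theorem}[\cite{FFST}]\label{t.ffst}
Whenever $2\le M<N<\omega$, some cardinal preserving generic extension of $L$
satisfies
\[
\mathfrak a_g=\mathfrak b=\mathfrak d=\aleph_M<\mathfrak c=\aleph_N
\]
and contains a lightface $\Pi^1_2$ MCG of size $\aleph_M$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The values of the two
cardinals play no role in it, so we prove the following, of which
Theorem~\ref{t.ffst} is the case $\kappa=\aleph_M$, $\lambda=\aleph_N$.

\begin{theorem}\label{t.main}
In $L$, let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$ be
a cardinal of uncountable cofinality. Some cofinality preserving generic
extension of $L$ satisfies $\mathfrak a_g=\mathfrak b=\mathfrak d=\kappa$ and
$\mathfrak c=\lambda$, and contains a lightface $\Pi^1_2$ MCG of size $\kappa$.
\end{theorem}

It is remarked in \cite{FFST} that values above $\aleph_\omega$ can be reached
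by a more technical argument using Jensen coding. Here they need no extra work.

\medskip

In \cite{FFST}, a group element is recognized by the stationary subsets of
$\omega_{M-1}$ which it kills. The clubs responsible are coded down to
$\omega_1$ one cardinal at a time and localized to countable models. They are
then coded into the element by means of a generic almost disjoint family, which
is itself coded into the element by a second mechanism.

We replace all of this by one test. The cycle lengths of a permutation $g$
determine a function $c_g$ on $\omega_1$. We call $g$ \emph{certified} if $c_g$
splits $\omega_1$ into countably many pieces, on each of which a fixed
colouring $e\in L$ omits certain colours that spell out the graph of $g$. This
is a $\Pi^1_2$ property as it stands. Cycle lengths are easy to control,
because the extensions which make a generic permutation total and the group
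maximal create no cycles at all. A single $\Delta$-system argument then shows
both that the iteration is ccc and that only the intended permutations are
certified.

\medskip

Several ingredients come from earlier work. From \cite{FFST} we keep the plan
of alternating Hechler forcing with a self-coding version of Zhang's forcing,
and the idea of coding only into special words and reaching the others by
multiplication. Coding into the orbit lengths of words is due to Fischer,
Schembecker and Schrittesser~\cite{FSS}, who used it to build a co-analytic
tight cofinitary group in $L$. Lemmas~\ref{l.arrow} and~\ref{l.cycle} are
variants of the extension lemmas of \cite{Zhang,FSS}. Reading a function on
$\omega_1$ off a real is almost disjoint coding~\cite{JS}. The colouring is
built by the classical \textsf{CH} recursion, as in Galvin~\cite{Galvin}, and
its property is a form of Shelah's $\mathrm{Pr}_0$~\cite{Shelah}. Our only
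preparatory forcing is the usual one for adding a Kurepa family. Its job is to
keep many codes apart inside $\omega_1$; Hoffelner~\cite{Hoffelner} uses almost
disjoint subsets of $\omega_1$, added by $\sigma$-closed forcing, for the same
purpose when coding with Suslin trees. Apart from textbook facts about forcing
and $L$, the only result we use without proof is
$\mathfrak b\le\mathfrak a_g$.

\subsection*{Structure of the paper}
Section~\ref{s.step} describes how to add one generator, and
Section~\ref{s.iteration} how to iterate. Theorem~\ref{t.main} is proved in
Section~\ref{s.final}. Section~\ref{s.questions} asks two questions.

\section{Adding certified permutations}\label{s.step}

Throughout, $\omega_1$ means $\omega_1^L$; our iteration will preserve it. In
this section, $\la A_\xi:\xi<\omega_1\ra$ is any almost disjoint family of
infinite sets of primes and $e\colon[\omega_1]^2\to\omega^3$ is any function.
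Both will be specified in Section~\ref{s.ground}. For a partial injection $g$
on $\omega$ and $\xi<\omega_1$, let
\[
\cyc(g)=\{\ell\text{ prime}: g\text{ has a cycle of length }\ell\},
\qquad c_g(\xi)=|\cyc(g)\cap A_\xi|.
\]

\begin{definition}\label{d.certified}
A permutation $g\in S_\infty$ is \emph{certified} if $c_g(\xi)$ is finite for
every $\xi<\omega_1$ and, for all $\xi\ne\eta$ and all $n,i,j\in\omega$,
\[
c_g(\xi)=c_g(\eta)=n\ \text{ and }\ e(\xi,\eta)=(n,i,j)
\quad\Longrightarrow\quad g(i)\ne j.
\]
\end{definition}

\subsection{Words and paths}\label{s.words}

We identify the free group $\FF(B)$ on an alphabet $B$ with the set of reduced
words, and write $1$ for the empty word. An action of $\FF(B)$ on $\omega$ is
\emph{cofinitary} if each word other than $1$ fixes only finitely many points.
Distinct words then agree at only finitely many points, and we identify
$\FF(B)$ with a cofinitary subgroup of $S_\infty$.

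Fix a cofinitary action of $H=\FF(B)$, where $B$ contains distinguished letters
$t_0,t_1,\dots$, and fix a new letter $x$. Call a reduced word \emph{marked} if
it has the form $t_nu$, where no $t_m^{\pm1}$ with $m\ge n$ occurs in $u$.
Among the words of $\FF(B\cup\{x\})$ in which $x$ or $x^{-1}$ occurs, let $\cC$
be the set of cyclically reduced ones and $\cW_x$ the set of marked ones. Note
that $\cW_x\subseteq\cC$.

For $v\in\cC$ and a partial injection $s$, let $v[s]$ be the partial injection
obtained by substituting $s$ for $x$, letters being applied from right to left.
We picture the pairs in $s$ as \emph{arrows}, which $x$ crosses forwards and
$x^{-1}$ crosses backwards. If $m$ lies on a cycle of $v[s]$ of length $k$,
then evaluating $v^k[s](m)$ letter by letter traces a closed path. We call it
the \emph{path of the cycle}, and regard it as cyclically ordered. Run
backwards, it is the path of a cycle of $v^{-1}[s]$. If $s\subseteq s'$, a
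cycle of $v[s']$ is \emph{new}, that is, not a cycle of $v[s]$, exactly when
its path crosses an arrow of $s'\setminus s$.

\subsection{Two extension lemmas}\label{s.extension}

Fix a finite partial injection $s$ and a finite $F\subseteq\cC$. Let
$D=\dom(s)\cup\ran(s)$. Let $K\subseteq H$ consist of $1$ and all subwords of
the words $v^{\pm2}$, $v\in F$, in which $x^{\pm1}$ does not occur. Then $K$ is
finite and $K=K^{-1}$. All paths below belong to words $v^{\pm1}$ with
$v\in F$, so between two consecutive crossings they apply one element of $K$.

Say that $b\in\omega$ is \emph{remote from} a finite set $E$ if the points
$h(b)$, $h\in K$, are pairwise distinct and lie outside $E$. Since the action
is cofinitary, all but finitely many $b$ are remote from $E$. Observe:
\begin{enumerate}
\item[($\dagger$)] If a crossing in the path of a cycle ends at a remote point,
then the next crossing is not its reverse.
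\end{enumerate}
Otherwise the element of $K$ applied in between would fix that point and hence
be $1$. Then $x$ and $x^{-1}$ would be cyclically adjacent in a cyclically
reduced word.

\begin{lemma}[Adding an arrow]\label{l.arrow}
Suppose that $a\notin\dom(s)$ and $b$ is remote from $D\cup\{a\}$, or that
$b\notin\ran(s)$ and $a$ is remote from $D\cup\{b\}$. Then
$s'=s\cup\{(a,b)\}$ is a partial injection, and no $v[s']$ with $v\in F$ has a
new cycle.
\end{lemma}

\begin{proof}
The two cases are symmetric, so consider the first. As $b\notin D$, the map
$s'$ is injective. The path of a new cycle, reversed if necessary, crosses the
new arrow from $a$ to $b$. Its next crossing starts at a point $h(b)$ with
$h\in K$, hence outside $D\cup\{a\}$. The only such crossing leads from $b$
back to $a$, contradicting ($\dagger$).
\end{proof}

\begin{lemma}[Adding a cycle]\label{l.cycle}
Let $w\in F$ be marked, and let $\ell$ be a prime greater than the length of
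every word in $F$. There is a finite partial injection $s'\supseteq s$ such that
\begin{enumerate}[(1)]
\item $\fix(v[s'])=\fix(v[s])$ for all $v\in F$;
\item $\cyc(v[s'])=\cyc(v[s])$ for all marked $v\in F\setminus\{w\}$;
\item $\cyc(w[s'])=\cyc(w[s])\cup\{\ell\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add, far from $s$, a circle which spells $w^\ell$. Write a circular shift of
$w^\ell$ as
\[
h_{r-1}x^{\epsilon_{r-1}}\cdots h_0x^{\epsilon_0},
\qquad h_i\in K,\quad \epsilon_i=\pm1,
\]
with indices read modulo $r\ge2$. Choose $b_0,\dots,b_{r-1}$ in turn so that,
with $a_{i+1}=h_i(b_i)$ and $E_i=\{b_i,a_{i+1}\}$, the points of $E_i$ are
remote from $D\cup E_0\cup\dots\cup E_{i-1}$. Since $1\in K=K^{-1}$, the sets
$D,E_0,\dots,E_{r-1}$ are disjoint, and no element of $K$ maps a point of one
into another.

Obtain $s'$ by adding, for each $i<r$, an arrow along which $x^{\epsilon_i}$
leads from $a_i$ to $b_i$. Exactly two crossings start in $E_i$: one from $b_i$
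to $a_i$ with the letter $x^{-\epsilon_i}$, and one from $a_{i+1}$ to $b_{i+1}$
with the letter $x^{\epsilon_{i+1}}$. If $b_i=a_{i+1}$, then $h_i=1$, so
$\epsilon_i=\epsilon_{i+1}$ and these two letters differ. Thus $s'$ is a
partial injection.

Let $v\in F$ and consider a new cycle of $v[s']$, of length $k$. Its path,
reversed if necessary, crosses the $i$th new arrow from $a_i$ to $b_i$ for some
$i$, and then applies some $h\in K$. The next crossing must start in $E_i$. By
($\dagger$) it is the one from $a_{i+1}$ to $b_{i+1}$. Hence $h(b_i)=h_i(b_i)$,
and so $h=h_i$. Continuing in this way, the path runs around the circle some
number $d\ge1$ of times. That is,
\begin{equation}\label{e.shift}
v^k\text{ or }v^{-k}\text{ is a circular shift of }w^{\ell d}.
\end{equation}
Comparing lengths gives $k|v|=\ell d|w|$, so $\ell$ divides $k$. This proves
(1).

Suppose that $w=t_nu$ and that $v=t_mu'$ is marked too. Comparing the largest
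index of a $t$-letter in the two words of \eqref{e.shift}, we get $m=n$. As
$t_n^{-1}$ does not occur in $w$, the first alternative of \eqref{e.shift}
holds. Comparing what stands between cyclically consecutive occurrences of
$t_n$, we get $u'=u$. So $v=w$, which proves (2).

Finally, the circle provides a new cycle of $w[s']$ whose length divides
$\ell$. All new cycles have length divisible by $\ell$, and (3) follows.
\end{proof}

\subsection{The forcing for one generator}\label{s.forcing}

Suppose we are also given an infinite set $N_{w,\xi}\subseteq\omega$ for each
$w\in\cW_x$ and $\xi<\omega_1$.

\begin{definition}
A condition in $\QQ$ is a triple $(s,F,c)$, where $s$ is a finite partial
injection on $\omega$, $F\subseteq\cC$ is finite, $c$ is a finite partial
function from $(F\cap\cW_x)\times\omega_1$ to $\omega$, and the following hold.
\begin{enumerate}[(Q1)]
\item\label{q.count} If $(w,\xi)\in\dom(c)$, then
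$c(w,\xi)=c_{w[s]}(\xi)\in N_{w,\xi}$.
\item\label{q.colour} If $\xi\ne\eta$, $c(w,\xi)=c(w,\eta)=n$ and
$e(\xi,\eta)=(n,i,j)$, then $w[s](i)$ is defined and different from $j$.
\end{enumerate}
We let $(s',F',c')\le(s,F,c)$ if $s'\supseteq s$, $F'\supseteq F$,
$c'\supseteq c$, and $\fix(v[s'])=\fix(v[s])$ for all $v\in F$.
\end{definition}

We can always enlarge $F$. Moreover, \ref{q.colour} persists when $s$ grows. So
adding an arrow as in Lemma~\ref{l.arrow} gives a stronger condition. In
particular, any number can be put into the domain or the range of $s$ without
changing $F$ or $c$.

\begin{prop}\label{p.step}
Let $G$ be $\QQ$-generic and $\sigma=\bigcup\{s:(s,F,c)\in G\}$.
\begin{enumerate}[(I)]
\item\label{p.cof} We have $\sigma\in S_\infty$, and letting $x$ act as
$\sigma$ gives a cofinitary action of $\FF(B\cup\{x\})$.
\item\label{p.hit} If a ground model permutation $f$ agrees with each $h\in H$
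at only finitely many points, then $f$ agrees with $\sigma$ at infinitely many.
\item\label{p.cert} For $w\in\cW_x$, the permutation $g=w[\sigma]$ is
certified, and $c_g(\xi)\in N_{w,\xi}$ for all $\xi$. Moreover
$c_g(\xi)=c(w,\xi)$ whenever $(s,F,c)\in G$ and $(w,\xi)\in\dom(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{p.cof} We have just seen that $\sigma$ is total and onto. Every
nontrivial word is conjugate to a nontrivial element of $H$ or to some
$v\in\cC$. In the latter case take $(s,F,c)\in G$ with $v\in F$. Then
$\fix(v[\sigma])=\fix(v[s])$ is finite.

\ref{p.hit} Given a condition, let $D$ and $K$ be as in
Section~\ref{s.extension}. For all but finitely many $a$, we have that
$a\notin\dom(s)$, that $f(a)$ is remote from $D$, and that $h(f(a))\ne a$ for
all $h\in K$. For these $a$, Lemma~\ref{l.arrow} lets us add the arrow
$(a,f(a))$.

\ref{p.cert} By \ref{q.count} and \ref{q.colour}, it suffices to show that any
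condition $(s,F,c)$ can be extended so that a given pair
$(w,\xi)\notin\dom(c)$ enters $\dom(c)$. We may assume $w\in F$. Pick
$n\in N_{w,\xi}\setminus\ran(c)$ with $n\ge c_{w[s]}(\xi)$. Infinitely many
primes in $A_\xi$ lie neither in $\cyc(w[s])$ nor in any $A_\eta$ with
$(w,\eta)\in\dom(c)$. Applying Lemma~\ref{l.cycle} to a large such prime gives
a stronger condition, with the same $F$ and $c$, in which $c_{w[s]}(\xi)$ has
grown by one. Repeat this until the value is $n$, and then set $c(w,\xi)=n$.
Since $n$ was not in $\ran(c)$, no new instance of \ref{q.colour} arises.
\end{proof}

\section{The iteration}\label{s.iteration}

Fix $\kappa$ and $\lambda$ as in Theorem~\ref{t.main}. The iteration will have
length $\theta=\lambda+\kappa$ (ordinal sum). Let $I$ be the set of odd
ordinals in $[\lambda,\theta)$. Our group will be freely generated by letters
$t_n$ for $n\in\omega$ and $x_\alpha$ for $\alpha\in I$. Let $\cW$ be the set
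of marked words in this alphabet in which some $x_\alpha^{\pm1}$ occurs. It
belongs to $L$.

\subsection{The ground model}\label{s.ground}

Over $L$, force with the functions $p\colon E\times\delta\to\omega$, where
$E\subseteq\cW$ is countable and nonempty and $0<\delta<\omega_1$. A condition
$p'\colon E'\times\delta'\to\omega$ extends $p$ if $p'\supseteq p$ and
$w\mapsto p'(w,\xi)$ is injective on $E$ for each $\xi\in[\delta,\delta')$.
This forcing is $\sigma$-closed. Two conditions with the same $\delta$ which
agree on their common domain are compatible, so it is $\aleph_2$-cc by
\textsf{CH} and the $\Delta$-system lemma. Let $V$ be the extension. It has the
same cofinalities and the same countable sequences of ordinals as $L$.

The generic object is a function $\varphi\colon\cW\times\omega_1\to\omega$. Let
$N_{w,\xi}$ be the set of odd multiples of $2^{\varphi(w,\xi)}$. Then
\begin{equation}\label{e.apart}
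w\ne w'\ \Longrightarrow\ N_{w,\xi}\cap N_{w',\xi}=\emptyset
\text{ for all but countably many }\xi.
\end{equation}

Next we specify the coding apparatus. Fix a computable injection of
$2^{<\omega}$ into the primes. Let $A_\xi$ consist of the images of the initial
segments of the $\xi$th element of $2^\omega\cap L$ in the order $<_L$. These
sets are almost disjoint, and $\xi\mapsto A_\xi$ is $\Sigma_1$ over
$L_{\omega_1}$ without parameters. The colouring is given by the next lemma,
in which a \emph{disjoint family} is a set of injective tuples of countable
ordinals, all of one finite length $r\ge1$, with pairwise disjoint ranges.

\begin{lemma}\label{l.colouring}
There is $e\colon[\omega_1]^2\to\omega^3$, $\Sigma_1$ over $L_{\omega_1}$
without parameters, with the following property in $V$. For every uncountable
disjoint family of $r$-tuples and every $k\colon r\times r\to\omega^3$, the
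family has distinct members $\bar\xi,\bar\eta$ such that
$e(\xi_a,\eta_b)=k(a,b)$ for all $a,b<r$.
\end{lemma}

\begin{proof}
In $L$, define $e_\eta\colon\eta\to\omega^3$ by recursion on $\eta<\omega_1$.
Let $\delta_\eta<\omega_1$ be the least limit ordinal above $\eta$ such that
$e_\zeta\in L_{\delta_\eta}$ for all $\zeta<\eta$. Let $e_\eta$ be the
$<_L$-least function such that
\begin{enumerate}
\item[($*$)] for every $r$, every infinite disjoint family
$T\in L_{\delta_\eta}$ of $r$-tuples from $\eta$, and every
$\bar k\in(\omega^3)^r$, infinitely many $\bar\xi\in T$ satisfy
$e_\eta\circ\bar\xi=\bar k$.
\end{enumerate}
To see that there is such a function, list the countably many pairs
$(T,\bar k)$ in type $\omega$, each infinitely often. At each step assign the
values $\bar k$ to a tuple of $T$ none of whose entries has a value yet. At the
end, fill in the missing values arbitrarily. Put $e(\xi,\eta)=e_\eta(\xi)$ for
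$\xi<\eta$. Each initial part of the recursion can be verified in a countable
level of $L$, so $e$ is $\Sigma_1$ over $L_{\omega_1}$.

Now let an uncountable disjoint family in $V$ and a pattern $k$ be given. Take
a countably infinite subfamily $T$. It belongs to $L$, hence to $L_\gamma$ for
some $\gamma<\omega_1$. Choose a member $\bar\eta$ of the family with all
entries above $\gamma$. Go through its entries $\eta_b$ in increasing order,
each time replacing $T$ by
\[
\{\bar\xi\in T: e_{\eta_b}(\xi_a)=k(a,b)\text{ for all }a<r\}.
\]
If $T$ is infinite and lies in $L_{\delta_{\eta_b}}$, then the new set is
infinite by ($*$) and lies in $L_{\delta_\eta}$ for every $\eta>\eta_b$. So
the final set is infinite, and any $\bar\xi$ in it is as required.
\end{proof}

\subsection{Adding the group}

Let $H_0=\FF(\{t_n:n\in\omega\})$ act on itself by left multiplication, and
transfer this action to $\omega$ by a computable bijection. The resulting
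action is computable and cofinitary.

Over $V$, define a finite support iteration
$\la\PP_\alpha,\dot\QQ_\alpha:\alpha<\theta\ra$ with limit $\PP$ as follows.
\begin{itemize}
\item If $\alpha\notin I$, then $\QQ_\alpha$ is Hechler forcing.
\item If $\alpha\in I$, then $\QQ_\alpha$ is the forcing of
Section~\ref{s.forcing} for the letter $x=x_\alpha$, the sets $N_{w,\xi}$, and
the group
\[
H_\alpha=\FF\big(\{t_n:n\in\omega\}\cup\{x_\beta:\beta\in I\cap\alpha\}\big),
\]
in which $x_\beta$ acts as the generic permutation $\sigma_\beta$ added by
$\QQ_\beta$.
\end{itemize}
The action of $H_\alpha$ is cofinitary by Proposition~\ref{p.step}\ref{p.cof}
and induction, since each word has only finitely many letters. The set $\cW$ is
the disjoint union of the sets $\cW_{x_\alpha}$, $\alpha\in I$. For $w\in\cW$,
write $g_w$ for the permutation by which $w$ acts in the extension.

Let $i\in\omega$. Call $p\in\PP$ \emph{$i$-decided} if for each
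$\alpha\in\supp(p)$ the following holds.
\begin{itemize}
\item If $\alpha\notin I$, then $p\res\alpha$ decides the stem $s^p_\alpha$ of
$p(\alpha)$.
\item If $\alpha\in I$, then $p\res\alpha$ forces $p(\alpha)$ to equal a triple
$(s^p_\alpha,F^p_\alpha,c^p_\alpha)\in V$. Moreover, for each
$v\in F^p_\alpha$, it forces that $v[s^p_\alpha](i)$ is defined and decides
this value.
\end{itemize}
For such $p$ let $c^p=\bigcup_\alpha c^p_\alpha$, a finite partial function
from $\cW\times\omega_1$ to $\omega$.

The $i$-decided conditions are dense, by induction on the length of the
iteration. Limit steps are trivial. Given $p\in\PP_{\alpha+1}$, first, if
$\alpha\in I$, add finitely many arrows to $p(\alpha)$, without changing $F$,
so that all the values $v[s](i)$ for $v\in F$ are defined. Then extend
$p\res\alpha$ to decide the required information about $p(\alpha)$, and apply
the induction hypothesis to this extension.

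\medskip

The next lemma says that two out of uncountably many conditions can be
amalgamated across a prescribed colour, unless one fixed word forbids it.

\begin{lemma}[Amalgamation]\label{l.amalgam}
In $V$, let $n,i,j\in\omega$. For $\nu<\omega_1$, let $p_\nu$ be $i$-decided
conditions and let $\zeta_\nu$ be distinct countable ordinals. Then at least
one of the following holds.
\begin{enumerate}[(a)]
\item\label{a.word} There is $w\in\cW$ such that, for uncountably many $\nu$,
we have $c^{p_\nu}(w,\zeta_\nu)=n$ and $p_\nu\forces\dot g_w(i)=j$.
\item\label{a.pair} There are $\mu\ne\nu$ such that $p_\mu$ and $p_\nu$ are
compatible and $e(\zeta_\mu,\zeta_\nu)=(n,i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that \ref{a.word} fails. Let $U_\nu$ be the set of words occurring in
$\dom(c^{p_\nu})$, and let $X_\nu$ consist of $\zeta_\nu$ and the ordinals
$\xi$ such that $(w,\xi)\in\dom(c^{p_\nu})$ for some $w$. Passing to an
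uncountable set of indices, we may assume:
\begin{enumerate}[(i)]
\item the sets $\supp(p_\nu)$, $U_\nu$ and $X_\nu$ form $\Delta$-systems with
roots $S$, $U$ and $R$, respectively, and $\zeta_\nu\notin R$;
\item\label{i.same} none of $|X_\nu|$, $\la s^{p_\nu}_\alpha:\alpha\in S\ra$,
$c^{p_\nu}\res(U\times R)$ and $\ran(c^{p_\nu})$ depends on $\nu$;
\item\label{i.fail} there are no $w\in U$ and $\nu$ with
$c^{p_\nu}(w,\zeta_\nu)=n$ and $p_\nu\forces\dot g_w(i)=j$.
\end{enumerate}
For \ref{i.fail} we discard countably many indices, using that $U$ is finite
and \ref{a.word} fails. Fix $m$ outside the common range of the $c^{p_\nu}$.
Enumerate each $X_\nu\setminus R$ with $\zeta_\nu$ first.
Lemma~\ref{l.colouring} gives $\mu\ne\nu$ such that, for
$\xi\in X_\mu\setminus R$ and $\eta\in X_\nu\setminus R$,
\begin{equation}\label{e.pattern}
e(\xi,\eta)=
\begin{cases}
(n,i,j)&\text{if }(\xi,\eta)=(\zeta_\mu,\zeta_\nu),\\
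(m,0,0)&\text{otherwise.}
\end{cases}
\end{equation}

Define $q$ on $\supp(p_\mu)\cup\supp(p_\nu)$ as follows. Outside $S$, copy
$p_\mu$ or $p_\nu$. At $\alpha\in S\setminus I$, take the common stem and the
maximum of the two side functions. At $\alpha\in S\cap I$, take
\[
q(\alpha)=\big(s,\ F^{p_\mu}_\alpha\cup F^{p_\nu}_\alpha,\
c^{p_\mu}_\alpha\cup c^{p_\nu}_\alpha\big),
\qquad\text{where } s=s^{p_\mu}_\alpha=s^{p_\nu}_\alpha.
\]
We show by induction that $q\res\alpha$ is a condition below $p_\mu\res\alpha$
and $p_\nu\res\alpha$; this gives \ref{a.pair}. The only point to check is that
$q\res\alpha\forces q(\alpha)\in\dot\QQ_\alpha$ for $\alpha\in S\cap I$. The
third component of $q(\alpha)$ is a function by \ref{i.same}, and
\ref{q.count} is inherited from $p_\mu$ and $p_\nu$.

Consider an instance of \ref{q.colour} which is not inherited. It concerns a
pair $(w,\xi)$ lying only in $\dom(c^{p_\mu})$ and a pair $(w,\eta)$ lying only
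in $\dom(c^{p_\nu})$, whose common value is the first coordinate of
$e(\xi,\eta)$. Then $w\in U$, so $\xi,\eta\notin R$ by \ref{i.same}. The
common value is not $m$. So by \eqref{e.pattern} we have $\eta=\zeta_\nu$,
$e(\xi,\eta)=(n,i,j)$ and $c^{p_\nu}(w,\zeta_\nu)=n$. As $p_\nu$ is
$i$-decided, $p_\nu\res\alpha$ forces $w[s](i)$ to be defined and decides its
value. By \ref{i.fail} this value is not $j$, as \ref{q.colour} demands.
\end{proof}

\begin{corollary}\label{c.ccc}
The forcing $\PP$ is ccc.
\end{corollary}

\begin{proof}
Given $\omega_1$ conditions, extend them to $0$-decided conditions $p_\nu$.
Choose distinct $\zeta_\nu$ such that no pair $(w,\zeta_\nu)$ lies in
$\dom(c^{p_\nu})$. Apply Lemma~\ref{l.amalgam} with $n=i=j=0$. Alternative
\ref{a.word} is impossible, so two of the conditions are compatible.
\end{proof}

\section{The group is definable and maximal}\label{s.final}

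Let $G$ be $\PP$-generic over $V$, and work in $V[G]$. By
Corollary~\ref{c.ccc}, this model has the same cofinalities as $L$. Let $\cG$
be the group generated by $H_0$ and $\{\sigma_\alpha:\alpha\in I\}$. It is
cofinitary and free of rank $\kappa$. We first show that whenever a colour is
omitted on an uncountable set, some marked word is responsible.

\begin{lemma}\label{l.omit}
Suppose that $Y\subseteq\omega_1$ is uncountable and $e$ does not take the
value $(n,i,j)$ on $[Y]^2$. Then there is $w\in\cW$ such that $g_w(i)=j$ and
$c_{g_w}(\xi)=n$ for uncountably many $\xi\in Y$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot Y$ to be a counterexample for $(n,i,j)$. In $V$,
choose distinct ordinals $\zeta_\nu$ and $i$-decided conditions $p_\nu\le p$,
for $\nu<\omega_1$, with $p_\nu\forces\zeta_\nu\in\dot Y$. Alternative
\ref{a.pair} of Lemma~\ref{l.amalgam} is impossible, because $p$ forces that
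the colour is omitted on $\dot Y$. So \ref{a.word} holds for some $w$ and an
uncountable set $J$ of indices. Since $\PP$ is ccc, some condition forces that
$p_\nu$ lies in the generic filter for uncountably many $\nu\in J$. This
condition is compatible with $p$, and by
Proposition~\ref{p.step}\ref{p.cert} it forces that $w$ satisfies the
conclusion for $\dot Y$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l.exact}
The certified permutations are exactly the $g_w$ with $w\in\cW$.
\end{lemma}

\begin{proof}
Each $g_w$ is certified by Proposition~\ref{p.step}\ref{p.cert}, and this is
unaffected by further forcing. Conversely, let $g$ be certified. Choose $n$
such that $Y=\{\xi:c_g(\xi)=n\}$ is uncountable. For every $i$, the colour
$(n,i,g(i))$ is omitted on $[Y]^2$. By Lemma~\ref{l.omit}, applied with $i=0$,
there is $w\in\cW$ such that
\[
Y'=\{\xi\in Y:c_{g_w}(\xi)=n\}
\]
is uncountable. Now let $i$ be arbitrary, and apply Lemma~\ref{l.omit} to $Y'$
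and $(n,i,g(i))$. We get $w'\in\cW$ such that $g_{w'}(i)=g(i)$ and
$c_{g_{w'}}(\xi)=n=c_{g_w}(\xi)$ for uncountably many $\xi$. For these $\xi$ we
have $n\in N_{w,\xi}\cap N_{w',\xi}$, so $w'=w$ by \eqref{e.apart}. Hence
$g(i)=g_w(i)$ for every $i$.
\end{proof}

\begin{lemma}\label{l.definable}
The group $\cG$ is lightface $\Pi^1_2$.
\end{lemma}

\begin{proof}
Both $e$ and $\xi\mapsto A_\xi$ are $\Sigma_1$ without parameters over
$L_{\omega_1}$, and hence over the set $\mathrm{HC}$ of hereditarily countable
sets. A permutation $g$ fails to be certified just if there are
$\xi\ne\eta$ for which $g$, $A_\xi$, $A_\eta$ and $e(\xi,\eta)$ satisfy a fixed
arithmetical condition. This is $\Sigma_1$ over $\mathrm{HC}$ without
parameters, and such sets of reals are $\Sigma^1_2$
\cite[Lemma~25.25]{Jech}. So being certified is $\Pi^1_2$.

We claim that for $g\in S_\infty$,
\[
g\in\cG\iff g\in H_0\ \text{ or }\ (\exists n\in\omega)\ t_ng
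\text{ is certified}.
\]
If $t_ng$ is certified, then it lies in $\cG$ by Lemma~\ref{l.exact}, and so
does $g$. If $g\in\cG\setminus H_0$ is given by the reduced word $u$, then
$t_nu\in\cW$ for large $n$, so $t_ng$ is certified. This proves the claim. The
action of $H_0$ is computable and $\Pi^1_2$ is closed under number quantifiers,
so the right-hand side is $\Pi^1_2$.
\end{proof}

\begin{lemma}\label{l.maximal}
The cofinitary group $\cG$ is maximal.
\end{lemma}

\begin{proof}
Suppose that $f\in S_\infty\setminus\cG$ and $\la\cG\cup\{f\}\ra$ is
cofinitary. Then $f$ agrees with each element of $\cG$ at only finitely many
points. Since $\PP$ is ccc and $\theta$ has cofinality $\kappa>\omega$, there
is $\alpha\in I$ with $f\in V[G\cap\PP_\alpha]$. By
Proposition~\ref{p.step}\ref{p.hit}, $f$ agrees with $\sigma_\alpha\in\cG$ at
infinitely many points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
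By Lemmas~\ref{l.definable} and~\ref{l.maximal}, $\cG$ is a $\Pi^1_2$ MCG of
size $\kappa$. In $V$ we have $\lambda^{\aleph_0}=\lambda$. The iteration is
ccc, has length less than $\lambda^+$, and each iterand has size at most
$\kappa\cdot\mathfrak c$. So the usual count of names gives
$\mathfrak c\le\lambda$ in $V[G]$, and the first $\lambda$ Hechler reals give
$\mathfrak c\ge\lambda$.

Every real appears at a stage before $\theta$. Hence the Hechler reals added at
the even stages in $[\lambda,\theta)$ form a scale of length $\kappa$, and
$\mathfrak b=\mathfrak d=\kappa$. Finally
$\kappa=\mathfrak b\le\mathfrak a_g\le|\cG|=\kappa$, by \cite{BSZ}.
\end{proof}

\section{Questions}\label{s.questions}

The proof leaves the following undecided.
\begin{enumerate}
\item The $\sigma$-closed forcing serves only to obtain \eqref{e.apart}. Can
the model of Theorem~\ref{t.main} always be taken to be a ccc extension of $L$?
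\item Our iteration makes $\mathfrak a_g$ regular. Can $\mathfrak a_g$ be
singular and smaller than $\mathfrak c$, with a lightface $\Pi^1_2$ MCG of that
size?
\end{enumerate}

\end{document}
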